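\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
\theoremstyle{definition}
  \newtheorem{example}{Example}
  \newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\bigg|{#5}\right)}
\newcommand{\md}{\mathrm{d}}
\newcommand{\id}{\,\md}
\newcommand{\E}{\operatorname{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The density of a four-step random walk]{The density of a four-step uniform random walk by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

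\begin{abstract}
  We give a short proof of the hypergeometric formula of Borwein, Straub, Wan
  and Zudilin for the density of a planar uniform random walk with four steps.
  A quadratic substitution, followed by polar coordinates, turns the density
  into an average over a sphere, and the binomial series identifies this
  average as a ${}_3F_2$. The argument uses no differential equation, covers
  all distances at once, and explains the real part in the formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Add $n$ independent unit vectors in the plane, each with uniformly distributed
direction, and let $X_n$ be the length of the sum. The problem of finding the
density $p_n$ of $X_n$ goes back to Pearson \cite{Pea05}, and Kluyver
\cite{Klu06} answered it with the Bessel integral
\begin{equation}\label{eq:kluyver}
  p_n(x)=\int_0^\infty xt\,J_0(xt)J_0^n(t)\id t.
\end{equation}
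The density is algebraic up to a constant for $n=2$, and is an elliptic integral
for $n=3$. The next case waited a century, until Borwein, Straub, Wan and
Zudilin \cite[Theorem~4.9]{BSWZ12} proved that, for $0<x<4$,
\begin{equation}\label{eq:main}
  p_4(x)=\frac{2}{\pi^2}\,\frac{\sqrt{16-x^2}}{x}\,
  \Re F\left(\frac{(16-x^2)^3}{108x^4}\right),
  \qquad
  F(z)=\pFq32{\frac12,\frac12,\frac12}{\frac56,\frac76}{z}.
\end{equation}
Here $F$ is continued analytically to $\CC\setminus[1,\infty)$. For $x\le2$ the
argument lies on the cut, and the boundary value from either side may be taken.

Their proof derives a third-order differential equation for $p_4$ from a
recurrence for the moments, by a distributional Mellin transform. The equation
is singular at $x=2$, so the correct solution has to be identified twice. On
$(2,4)$ this uses an expansion at $4$ obtained from $p_3$. On $(0,2)$ it uses
the principal part of the moment function at a double pole, a degenerate
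connection formula for $F$, and hypergeometric identities from
\cite{Rog09,CZ10}. Later work carries the theory to higher dimensions
\cite{BSV16}, parametrizes $p_4$ by modular forms on all of $(0,4)$
\cite{SZ18}, and relates the densities to Feynman integrals \cite{Zho19}. The
generating function of the even moments of $X_4$ is also, after rescaling, the
Green function of the diamond lattice, which Joyce had evaluated earlier; see
the survey \cite{Gut10}.

The purpose of this note is to obtain \eqref{eq:main} straight from the
definition of the walk. The key is the substitution
\begin{equation}\label{eq:sub}
  a_1=t_1(1-t_2),\qquad a_2=t_2(1-t_3),\qquad a_3=t_3(1-t_1),
\end{equation}
which makes the squared distance a linear function of the coordinates. The
proof depends on none of the results just mentioned. In Section~\ref{sec:X4} we
introduce the variables $t_j$ and carry out the substitution. In
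Section~\ref{sec:F} we write $F$ as an average over the sphere. The two are
combined in Section~\ref{sec:p4}, where \eqref{eq:main} appears as
Theorem~\ref{thm:p4}.

The ingredients have a history of their own. Lemma~\ref{lem:cube} restates the
classical structure function of the diamond lattice \cite[\S1.1]{Gut10}. The
quantities \eqref{eq:sub} are the corner areas left by a triangle inscribed in
another. They are familiar from the literature on the Erd\H{o}s--Debrunner
inequality \cite{Rig72,Jan06,Bla08}, and we claim no novelty for the algebraic
relations among them. A cyclic substitution with a two-term Jacobian is also
the device behind the evaluation of $\zeta(2k)$ by Beukers, Calabi and Kolk
\cite{BCK93}, and the Gaussian integral in Lemma~\ref{lem:F} is the standard
way to integrate a monomial over a sphere \cite{Fol01}. What we have not seen
before is the use of \eqref{eq:sub} to evaluate $p_4$.

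\section{The distance $X_4$}\label{sec:X4}

For a point $t=(t_1,t_2,t_3)$ of the open cube $(0,1)^3$, put
\[
  P=t_1t_2t_3,\qquad Q=(1-t_1)(1-t_2)(1-t_3).
\]

\begin{lemma}\label{lem:cube}
  Let $t$ be a random point of the cube with density $\pi^{-3}(PQ)^{-1/2}$.
  Then $P+Q$ has the same distribution as $X_4^2/16$.
\end{lemma}

\begin{proof}
  Take $\phi_1,\phi_2,\phi_3$ independent and uniform modulo $2\pi$, and set
  \begin{align*}
    S&=e^{i(\phi_1+\phi_2+\phi_3)}+e^{i(\phi_1-\phi_2-\phi_3)}
      +e^{i(-\phi_1+\phi_2-\phi_3)}+e^{i(-\phi_1-\phi_2+\phi_3)}\\
     &=4\cos\phi_1\cos\phi_2\cos\phi_3-4i\sin\phi_1\sin\phi_2\sin\phi_3.
  \end{align*}
  Relative to the first of the four unit steps, the others have directions
  $-2(\phi_2+\phi_3)$, $-2(\phi_1+\phi_3)$ and $-2(\phi_1+\phi_2)$. These are
  again independent and uniform, because a nonsingular integer matrix preserves
  the uniform measure on the torus. Hence $|S|$ is distributed as $X_4$. The
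  variables $t_j=\sin^2\phi_j$ are independent with densities
  $\pi^{-1}(t_j(1-t_j))^{-1/2}$, and $|S|^2=16(P+Q)$.
\end{proof}

We now apply \eqref{eq:sub}. Read indices modulo $3$ and write
\[
  y=1-a_1-a_2-a_3.
\]
Multiplying out gives
\begin{equation}\label{eq:ids}
  P+Q=y,\qquad PQ=a_1a_2a_3,\qquad t_j(1-a_{j+1})=a_j+P.
\end{equation}
In particular, $y$ is distributed as $X_4^2/16$. For real $w$, let $w_+^{-1/2}$
stand for $w^{-1/2}$ if $w>0$ and for $0$ otherwise.

\begin{lemma}\label{lem:simplex}
  With $t$ as in Lemma~\ref{lem:cube}, the point $a=(a_1,a_2,a_3)$ lies in the
  simplex $a_1,a_2,a_3,y>0$, where it has density
  \begin{equation}\label{eq:adensity}
    \frac{2}{\pi^3\sqrt{a_1a_2a_3}}\,\bigl(y^2-4a_1a_2a_3\bigr)_+^{-1/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  The Jacobian of \eqref{eq:sub} is
  \[
    \det\begin{pmatrix}1-t_2&-t_1&0\\0&1-t_3&-t_2\\-t_3&0&1-t_1\end{pmatrix}=Q-P,
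  \]
  and $|Q-P|=\sqrt{y^2-4a_1a_2a_3}$ by \eqref{eq:ids}. Apart from the null set
  $P=Q$, the cube is mapped into
  \[
    \Omega=\bigl\{a\in(0,\infty)^3:\ y>2\sqrt{a_1a_2a_3}\,\bigr\}.
  \]
  So \eqref{eq:adensity} follows from the change of variables formula once we
  show that each $a\in\Omega$ has exactly two preimages.

  For such $a$ there are exactly two ordered pairs $(\lambda,\mu)$ with
  $\lambda+\mu=y$ and $\lambda\mu=a_1a_2a_3$, and their entries are positive and
  distinct. By \eqref{eq:ids}, a preimage has $(P,Q)$ equal to one of these
  pairs, and is then given by
  \begin{equation}\label{eq:inverse}
    t_j=\frac{a_j+\lambda}{1-a_{j+1}},\qquad\text{equivalently}\qquad
    1-t_j=\frac{a_{j+2}+\mu}{1-a_{j+1}}.
  \end{equation}
  Conversely, for either pair both fractions are positive, so
  \eqref{eq:inverse} defines a point of the cube. It satisfies
  $t_j(1-t_{j+1})=a_j$ because
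  \[
    (a_j+\lambda)(a_j+\mu)=a_j\,(a_j+y+a_{j+1}a_{j+2})=a_j(1-a_{j+1})(1-a_{j+2}).
  \]
  The last identity in \eqref{eq:ids} then gives $P=\lambda$, so the two points
  are different.
\end{proof}

\section{The function $F$}\label{sec:F}

Let $\sigma$ be the area measure on the unit sphere $S^2\subset\RR^3$, and let
$\E f=\frac1{4\pi}\int_{S^2}f\id\sigma$. Define
\[
  g(u)=27\,u_1^2u_2^2u_3^2\qquad(u\in S^2).
\]
By the inequality of the arithmetic and geometric means, $0\le g\le1$.

\begin{lemma}\label{lem:F}
  For all $z>0$,
  \begin{equation}\label{eq:ReF}
    \Re F(z)=\E\,(1-zg)_+^{-1/2},
  \end{equation}
  and this is a finite and continuous function of $z$.
\end{lemma}

\begin{proof}
  Integrating $(v_1v_2v_3)^{2n}e^{-|v|^2}$ over $\RR^3$ in Cartesian and in polar
  coordinates, we get
  $\Gamma(n+\frac12)^3=2\pi\,\Gamma(3n+\frac32)\,27^{-n}\E g^n$. Divide by the
  case $n=0$ and use $(\frac32)_{3n}=27^n(\frac12)_n(\frac56)_n(\frac76)_n$ to
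  find
  \[
    \E g^n=\frac{(\frac12)_n^2}{(\frac56)_n(\frac76)_n}.
  \]
  Therefore, for $|z|<1$,
  \begin{equation}\label{eq:F}
    F(z)=\sum_{n=0}^\infty\frac{(\frac12)_n}{n!}\,z^n\E g^n=\E\,(1-zg)^{-1/2}.
  \end{equation}
  With the principal square root, the right-hand side is analytic on
  $\CC\setminus[1,\infty)$ and so is the continuation of $F$. As $z$ approaches
  the cut from either side, the integrand becomes purely imaginary where
  $zg>1$. Thus both claims follow if limits in $z$ may be taken under $\E$. We
  check this by bounding the integrand in $L^{3/2}$, locally uniformly in $z$.

  On each open octant use the coordinates $b_j=u_j^2$, with $b_1+b_2+b_3=1$.
  There $\log g=\sum\log(3b_j)$ has negative definite Hessian, so the only
  critical point of $g$ is a nondegenerate maximum, with $g=1$. Near any point
  with $g>0$ there are therefore smooth coordinates in which $g=\xi$ or, by the
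  Morse lemma, $g=1-\xi^2-\eta^2$. In both cases the set on which $g$ lies in an
  interval $I$ has area $O(|I|)$. By compactness, for each $\delta>0$ the
  distribution of $g$ has a density bounded by some $C_\delta$ on $[\delta,1]$.

  Now let $R\ge1$, $|z|\le R$ and $\delta=1/(2R)$. Wherever $|1-zg|<\frac12$ we
  have $g>\delta$ and $|z|>\frac12$, hence $|1-zg|\ge\frac12|g-\Re(1/z)|$.
  Consequently
  \[
    \E\,|1-zg|^{-3/4}\le2+2C_\delta\sup_{c\in\RR}\int_0^1|s-c|^{-3/4}\id s<\infty.
  \]
  The integrands in \eqref{eq:F} with $|z|\le R$ are thus uniformly integrable.
  Since each set $zg=1$ is null, Vitali's convergence theorem shows that
  \eqref{eq:F} extends continuously to the closed upper half-plane and to the
  closed lower half-plane, with the limit taken under $\E$.
\end{proof}

\section{The density $p_4$}\label{sec:p4}

It remains to introduce polar coordinates.

\begin{theorem}[Borwein, Straub, Wan and Zudilin]\label{thm:p4}
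  The distance $X_4$ has a continuous density on $(0,4)$. For every $0<x<4$ it
  is given by
  \[
    p_4(x)=\frac{2}{\pi^2}\,\frac{\sqrt{16-x^2}}{x}\,
    \Re\pFq32{\frac12,\frac12,\frac12}{\frac56,\frac76}{\frac{(16-x^2)^3}{108x^4}}.
  \]
\end{theorem}

\begin{proof}
  In Lemma~\ref{lem:simplex} put $\sqrt{a_j}=ru_j$, where $0<r<1$ and $u$ lies in
  the positive octant of $S^2$. Then
  \[
    y=1-r^2,\qquad a_1a_2a_3=\frac{r^6g}{27},\qquad
    \frac{\md a_1\id a_2\id a_3}{\sqrt{a_1a_2a_3}}=8r^2\id r\id\sigma(u).
  \]
  The factor $8$ extends the integration over $u$ to the whole sphere. By
  \eqref{eq:adensity} and \eqref{eq:ReF}, the density of $r$ is
  \[
    \frac{2r^2}{\pi^3}\int_{S^2}\left(y^2-\frac{4r^6g}{27}\right)_+^{-1/2}\md\sigma
    =\frac{8r^2}{\pi^2y}\,\Re F\left(\frac{4r^6}{27y^2}\right).
  \]
  By Lemma~\ref{lem:cube}, $x=4\sqrt{y}$ is distributed as $X_4$. We have
  $y=x^2/16$, $r=\frac14\sqrt{16-x^2}$ and $|\md r/\md x|=x/(16r)$, so that
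  \[
    \frac{8r^2}{\pi^2y}\left|\frac{\md r}{\md x}\right|
    =\frac{2}{\pi^2}\,\frac{\sqrt{16-x^2}}{x},
    \qquad
    \frac{4r^6}{27y^2}=\frac{(16-x^2)^3}{108x^4}.
  \]
  This is the stated density, and it is continuous by Lemma~\ref{lem:F}.
\end{proof}

\begin{remark}
  One may prefer to define $p_4$ pointwise by \eqref{eq:kluyver}. Since
  $J_0(t)=O(t^{-1/2})$, that integral is continuous for $x>0$ by dominated
  convergence. Two continuous densities of the same distribution coincide, so
  \eqref{eq:main} holds with this definition too, at every point of $(0,4)$
  including $x=2$.
  \qede
\end{remark}

\begin{remark}
  The proof has a geometric reading. Going round a triangle of area $1$, divide
  the sides in the ratios $t_j:(1-t_j)$ and join the three points. The corners
  have areas $a_1,a_2,a_3$, and the inner triangle has area $y=x^2/16$. Which
  corner areas can occur is governed by the inequality $y^2\ge4a_1a_2a_3$, that
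  is, by $zg\le1$ with $z$ the argument in \eqref{eq:main}. For $x>2$ we have
  $z<1$, and the whole sphere is allowed. For $x<2$, eight regions around the
  points $(\pm1,\pm1,\pm1)/\sqrt3$ are excluded. They carry exactly the
  imaginary part of $F$, which accounts for the real part in \eqref{eq:main}.
  \qede
\end{remark}

\begin{example}[Behaviour at $4$]
  The expansion at the right endpoint, an input to the proof in \cite{BSWZ12},
  is now a consequence. For $x=4-h$ we have $F=1+O(h^3)$ in \eqref{eq:main}, and
  expanding the algebraic factor gives
  \[
    p_4(4-h)=\frac{\sqrt{2h}}{\pi^2}
    \left(1+\frac{3}{16}h+\frac{23}{512}h^2+O(h^3)\right)\qquad(h\to0^+).
  \]
  The arXiv version of \cite{BSWZ12} has a misprinted sign in the second term.
  \qede
\end{example}

\end{document}
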